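\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}
\newcommand{\bW}{\mathbf W}
\newcommand{\tA}{\widetilde{\mathbf A}}
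\newcommand{\tE}{\widetilde{\mathbf E}}
\newcommand{\rH}{\mathrm H}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Exp}{\mathrm{Exp}^*}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\zK}{z_{\mathrm{Kato}}}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}
\title{Kato's explicit reciprocity law over the Iwasawa algebra\\ and a $q$-expansion principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang interpolated Kato's explicit reciprocity law over the weight space, for a fixed twist $j\geq1$ and with $p$ inverted. We give an integral law with arbitrary compact coefficients, and a family in which both the weight and the twist vary and which reaches the twists $j\leq0$. We then prove that the map underlying these laws is injective, even modulo $p$, on the Iwasawa cohomology of the whole modular curve over a $p$-adic field. The reciprocity law therefore determines Kato's Euler system at $p$, together with all its congruences.
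\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Notation}
Fix a prime $p$ (possibly $2$), an embedding $\overline\Q\subset\overline\Q_p$, an integer $N\geq1$ prime to $p$, and an integer $m\geq v_p(2p)$. Put $M_n=Np^n$, $M=M_m$, $\zeta_L=e^{2i\pi/L}$ and $q_L=q^{1/L}$. Let $F_n=\Q_p(\zeta_{M_n})$, $F=F_0$, $F_\infty=\bigcup F_n$ and $\cO=\cO_F$. Let $\epsilon_n$ be the $p$-primary component of $\zeta_{M_n}$, and $\sigma$ the Frobenius of $F$, extended to $F_\infty$ so as to fix the $\epsilon_n$. We use the basis $(\zeta_{p^n})_n$ of $\Z_p(1)$.

\subsubsection*{The cusp}
Put $S_n=\cO_{F_n}[[q_{M_n}]]$, $\cG_n=\pi_1(S_n[\frac1{pq}])$, $\cH=\bigcap\cG_n$ and $P_n=\cG_n/\cH$. An element of $P_0$ multiplies $q_{M_k}$ by $\epsilon_k^u$ and sends $\epsilon_k$ to $\epsilon_k^\chi$. We identify it with $\mat10u\chi\in\GL_2(\Z_p)$, so that $P_n$ consists of the matrices of this shape congruent to $1$ modulo $p^n$. Groups act on the left; our matrices are the transposes of those of \cite{W1}. A \emph{compact $P_m$-module} is a countable inverse limit of finite discrete $P_m$-modules of $p$-power order.

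\subsubsection*{Power series}
Let $\bA^+=\cO[[T,Q]]$, $\bN=T^{-1}\bA^+$ and $Z=\zeta_N(1+T)$. The group $P_0$ acts by $Q\mapsto(1+T)^uQ$ and $1+T\mapsto(1+T)^\chi$. The $\sigma$-semilinear Frobenius $\varphi$ raises $Q$ and $1+T$ to the power $p$. Its left inverse $\psi$ is defined by
\[\psi\Bigl(\sum_{0\leq i,k<p}Q^i(1+T)^k\varphi(f_{ik})\Bigr)=f_{00}.\]
It commutes with $P_0$ and extends to $\bN$.

\subsection{Kato's Euler system}
Fix integers $c,d>1$ prime to $6Np$. Put $\Theta(q,w)=(1-w)\prod_{k\geq1}(1-q^kw)(1-q^kw^{-1})$ and
\[\vartheta_c(q,w)=q^{(c^2-1)/12}(-w)^{(c-c^2)/2}\,\Theta(q,w)^{c^2}\,\Theta(q,w^c)^{-1}.\]
Fix also $A=\mat{\alpha_1}{\alpha_2}{\beta_1}{\beta_2}\in\mathrm M_2(\Z)$ with determinant prime to $p$. For $n\geq m$, let $X_n$ be the set of matrices modulo $M_n$ congruent to $A$ modulo $M$. Thus $X=\varprojlim X_n$ is the subset $A+p^m\mathrm M_2(\Z_p)$ of $\GL_2(\Z_p)$.

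To $x=\mat{a_1}{a_2}{b_1}{b_2}\in X_n$ attach the cup product of the Kummer classes of the Siegel units $\vartheta_c(q,q_{M_n}^{a_1}\zeta_{M_n}^{b_1})$ and $\vartheta_d(q,q_{M_n}^{a_2}\zeta_{M_n}^{b_2})$. By the norm relations \cite[\S2]{Ka} and Shapiro's lemma, these cup products define
\[\zK\in\rH^2(\cG_m,\Z_p[[X]](2)),\]
the localization of Kato's Euler system at the cusp. Let $W$ be a compact $P_m$-module and $\phi:X\to W$ a continuous equivariant map. The Soul\'e twist $\zK(\phi)\in\rH^2(\cG_m,W(1))$ is the image of $\zK$ under $[x]\mapsto(\det x)^{-1}\phi(x)$. For example, one can take $\phi(x)=xv$ for any vector $v$ in any compact representation of $\GL_2(\Z_p)$.

\subsection{The Eisenstein measure}
Put $E_c=-w\partial_w\log\vartheta_c$. For $a\equiv\alpha_1\bmod M$ and $n\geq m$, set
\[\mu_1(a+p^n\Z_p)=E_c(Q^{M_n},Q^aZ^{\beta_1}).\]
This is an $\bN$-valued measure on $\alpha_1+p^m\Z_p$. Define $\mu_2$ in the same way from $(d,\alpha_2,\beta_2)$. At least one of the two measures is $\bA^+$-valued (Lemma~\ref{measure}), so their product is $\bN$-valued.

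\subsection{The explicit reciprocity law with arbitrary coefficients}
If $W$ is free of finite rank over $\Z_p$, the construction of Colmez and Wang \cite{Co,W0} gives a dual exponential map
\[\exp^*:\rH^2(\cG_m,W(1))\to(F_m[[t,\tilde q_M]]\otimes W)_{P_m},\]
where $P_m$ acts by $t\mapsto\chi t$ and $\tilde q_M\mapsto e^{ut/M}\tilde q_M$ (see \S\ref{comparison}). Let $\iota_m:\bN\to F_m[[t,\tilde q_M]]$ be the $\sigma^{-m}$-semilinear substitution $Q\mapsto\tilde q_M$, $1+T\mapsto\epsilon_me^{t/M}$.

\begin{prop}\label{big}
For every compact $P_m$-module $W$ there is a surjection, functorial in $W$,
\[\Exp:\rH^2(\cG_m,W(1))\to\bigl((\bN\hot W)_{P_m}\bigr)^{\psi=1}\]
with the following properties.
\begin{itemize}
\item[(1)] It is bijective if $W=\Z_p[[P_m]]\hot W_0$, with trivial action on $W_0$.
\item[(2)] If $W$ is free of finite rank over $\Z_p$, then $\exp^*=p^{-2m}\iota_m\circ\Exp$.
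\end{itemize}
\end{prop}

\begin{theo}\label{law}
For all $W$ and $\phi$ as above,
\[\Exp(\zK(\phi))=N^{-2}\iint\mu_1(a_1)\,\mu_2(a_2)\otimes\phi\mat{a_1}{a_2}{\beta_1}{\beta_2}.\]
\end{theo}

\begin{remark}
Proposition~\ref{big} adapts the theory of Fontaine and Cherbonnier--Colmez \cite{CC}, which Zerbes \cite{Ze} extended to local fields with imperfect residue field. We need it over $S_m[\frac1{pq}]$ and with coefficients of infinite rank. For $W=\Z_p[[X]]$, the map $\Exp$ is a cohomological counterpart of Fukaya's Coleman series for $K_2$ \cite{Fu1}, and Theorem~\ref{law} is the counterpart of her computation on Beilinson elements \cite{Fu2}. The calculation of symbols in \S\ref{symbols} follows Scholl's treatment of weight two \cite{Sc}.
\end{remark}

\subsection{The explicit reciprocity law in a two-variable family}\label{introfam}
Suppose here that $p\nmid\alpha_1$, as is the case on the Iwahori subgroup. Put $y_0=\beta_1/\alpha_1$, and let $D$ be the module of $\Z_p$-valued measures on $y_0+p^m\Z_p$, with the action $\delta_y\mapsto\delta_{u+\chi y}$ on Dirac masses. Let $\Lambda=\Z_p[[\Z_p^*]]$, and let $\kappa,\eta$ be the two tautological characters with values in $\Lambda\hot\Lambda$. Set
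\[\bD=D\hot\Lambda\hot\Lambda,\qquad\phi^{\rm univ}(x)=\kappa(a_1)\,\eta(\det x)^{-1}\delta_{b_1/a_1},\]
where the action on $\bD$ is twisted by $\eta(\chi)^{-1}$. For $j\in\Z$, the substitution $\eta(y)=y^{j-1}$ gives a map $\Sp_j:\bD\to\bD_j=D(1-j)\hot\Lambda$. On the Iwahori subgroup, $\Sp_j\zK(\phi^{\rm univ})$ is Wang's class $z_{\mathrm{Kato},c,d}(\nu_j)$, integrated over $A+M\mathrm M_2(\widehat\Z)$.\footnote{Take $c\equiv d\equiv1\bmod N$. Wang's parameters $c,d\in\Z_p^*$ are obtained from such integers by continuity.}

For $j\geq1$ we write $\exp_j^*$ for his map $\exp^*_{\mathrm{Kato},\nu}$ on $\rH^2(\cG_m,\bD_j(1))$. For $j\leq0$ its place is taken by a logarithm $\log_j$, obtained by applying the recipe of Bloch and Kato to each Fourier coefficient (Definition~\ref{deflog}).

The coefficients of an Eisenstein series of weight $j$ involve $p^{j-1}$, which is not a function on the weight space. We therefore enlarge the second copy of $\Lambda$ to the ring $\Lambda^\sharp$ of measures on the multiplicative monoid $\Z_p$, and write $\eta(y)$ for the Dirac mass at any $y\in\Z_p$. Put
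\[\mathscr S=(\cO_{F_m}\otimes\Lambda\hot\Lambda^\sharp)[[q_M]].\]
Let $\Ev_j$ denote integration of $y^{j-1}$. It is defined on $\mathscr S$ if $j\geq1$, and on measures supported away from $0$ for every $j$. Put $\mathbf q=\epsilon_m^{y_0}q_M$ and
\[U\Bigl(\sum a_n\mathbf q^n\Bigr)=\sum\sigma^{-1}(a_{pn})\mathbf q^n,\qquad\ell=(1+p^m)\eta(1+p^m)-1.\]
Call $z\in\rH^2(\cG_m,\bD(1))$ \emph{regular} if $\Exp(z)$ comes from $\bA^+\hot\bD$. The class $\ell z$ is always regular, and $\zK(\phi^{\rm univ})$ is regular unless $M\mid\alpha_2$ and $N\mid\beta_2$. The factor $\ell$ accounts for the pole of the $p$-adic zeta function at $j=0$.

\begin{theo}\label{family}
There is a $\Lambda\hot\Lambda$-linear map $\cL:\rH^2(\cG_m,\bD(1))\to\ell^{-1}\mathscr S$, sending regular classes into $\mathscr S$, with the following properties.
\begin{itemize}
\item[(1)] For every $z$ and every $j\geq1$,
\[\Ev_j\,\cL(z)=(j-1)!\,M^{j+1}\exp_j^*(\Sp_jz).\]
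\item[(2)] If $z$ is regular, then $(U-\eta(p))\cL(z)$ is supported on $\Z_p\setminus p^{m+1}\Z_p$. For every $j\leq0$, the logarithm of $\Sp_jz$ exists and
\[\Ev_j\bigl((U-\eta(p))\cL(z)\bigr)=\frac{(-1)^j}{(-j)!}\,M^{j+1}(U-p^{j-1})\log_j(\Sp_jz).\]
\item[(3)] We have $\cL(\zK(\phi^{\rm univ}))=\mathscr F_c\cdot\mathscr E_d$, the product of the two families of Eisenstein series of \S\ref{katofam}.
\end{itemize}
\end{theo}

For $j\leq0$ the operator $U-p^{j-1}$ is invertible on series with bounded coefficients, so (2) computes $\log_j$.

\begin{remark}
Fixing $j\geq1$ and inverting $p$ gives back the main theorem of \cite{W1} (Th\'eor\`eme~1.6). On finite slope parts, dual exponential maps and reciprocity laws in families have since been studied in \cite{W2,BB,AI}. Theorem~\ref{family} holds before any projection, so no slope is involved. The calculation at the cusp has also been carried out for theta classes, in the critical range \cite{BSV}. Part~(2) is modelled on Perrin-Riou's theory \cite{PR}, and its proof on Berger's \cite{Be2}. We do not compare $\log_j$ with the Bloch--Kato logarithm of the cohomology of the modular curve.
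\end{remark}

\subsection{A $q$-expansion principle}
The preceding results concern the restriction of a class to one punctured disc. At finite level this restriction loses information: it kills all Chern classes of line bundles, for example. Our main result is that nothing is lost at infinite level.

Suppose $N\geq3$. Let $Y$ be the geometrically connected modular curve of full level $N$ over $F$, and put $G=\GL_2(\Z_p)$. The Tate module gives a map $\pi_1(Y)\to G$. The Tate curve gives a map $\cG_m\to\pi_1(Y)$, and hence a localization map $\mathrm{loc}$.

\begin{theo}\label{qexp}
The map
\[\Exp\circ\mathrm{loc}:\rH^2(Y,\F_p[[G]](1))\to(\bN\hot\F_p[[G]])_{P_m}\]
is injective. Consequently a class $z\in\rH^2(Y,\Z_p[[G]](1))$ is divisible by $p^s$ if and only if $\Exp(\mathrm{loc}\,z)$ is. In particular, $z$ is determined by $\Exp(\mathrm{loc}\,z)$.
\end{theo}

Thus Kato's class on $Y$ is the only class satisfying the formulas of Theorem~\ref{law}, with $\phi(x)=[x]$, on all the cosets of $G$ modulo $p^m$. A $\Z_p[[G]]$-linear congruence between Kato's classes holds on $Y$ exactly when it holds between the corresponding products of Eisenstein measures. The proof has three steps.

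$\bullet$ We control the compactly supported $\rH^1$ modulo $p$ of the Lubin--Tate tower by comparing it with the Drinfeld tower.

$\bullet$ We deduce that a trace-compatible system of $\Z/p$-covers of the modular tower which splits near the cusps is zero.

$\bullet$ We pass from geometric to arithmetic cohomology by means of $(\varphi,\Gamma)$-modules modulo $p$.

\begin{remark}
The closest earlier result is due to Colmez and Wang \cite{CW}, who restrict geometric completed cohomology to the cusp. They prove that the resulting Kirillov model is injective at non-Eisenstein maximal ideals, and isometric under a further genericity condition. Theorem~\ref{qexp} concerns arithmetic Iwasawa cohomology, and it requires no localization at a maximal ideal and no condition on $p$.
\end{remark}

\section{The big dual exponential map}
\subsection{The cohomology of $P_m$}\label{cohP}
Let $\tau=\mat10{p^m}1$ and $\gamma=\mat100{1+p^m}$, and let $\Gamma_m$ be the closed subgroup generated by $\gamma$. Put $\Xi=(\tau-1)/(\tau^{1+p^m}-1)\in\Z_p[[\tau-1]]$, so that $\Xi\gamma(\tau-1)=(\tau-1)\gamma$. This relation gives a free resolution of $\Z_p$ over $\Z_p[[P_m]]$ (compare \cite{TR}). Hence, if $L$ is the limit of a sequence of discrete $p$-primary $P_m$-modules with surjective transition maps, its continuous cohomology is computed by
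\begin{equation}\label{koszul}
L\xrightarrow{\ (\tau-1,\ \gamma-1)\ }L\oplus L\xrightarrow{\ (\Xi\gamma-1,\ 1-\tau)\ }L.
\end{equation}
Since $\Xi\equiv\chi(\gamma)^{-1}$ modulo $\tau-1$, there is a functorial isomorphism
\[\tr_m:\rH^2(P_m,L(1))\xrightarrow{\sim}L_{P_m}=L/(\tau-1,\gamma-1)L.\]
We normalize it by sending the generator $\omega_m=p^{-m}u\cup p^{-m}\log\chi$ of $\rH^2(P_m,\Z_p(1))$ to $1$.

For $n\geq m$, corestriction corresponds to the projection $L_{P_n}\to L_{P_m}$. Indeed, by functoriality it is a scalar multiple of the projection, and $\mathrm{res}\,\omega_m=[P_m:P_n]\,\omega_n$ gives $\mathrm{cor}\,\omega_n=\omega_m$.

If $L=\Z_p[[P_m]]\hot L_0$ with $L_0$ compact, then $\rH^1(P_m,L)=0$. To see this, untwist the diagonal action so that $P_m$ acts trivially on $L_0$. Then $\tau-1$ is injective on $L$, and $\chi(\gamma)^{-1}\gamma-1$ is injective on its cokernel.

\subsection{Period rings}
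Let $\theta_n:\bA^+\to S_n$ be the $\sigma^{-n}$-semilinear substitution $Q\mapsto q_{M_n}$, $1+T\mapsto\epsilon_n$. It sends $Z$ to $\zeta_{M_n}$, and $\theta_{n+1}\varphi=\theta_n$. Let $\tA_\infty^+$ be the $(p,T)$-adic completion of $\bigcup\varphi^{-n}(\bA^+)$. Put $T_n=\varphi^{-n}(T)$ and $\xi=T/T_1$. The $\theta_n$ induce an isomorphism $\theta$ of $\tA_\infty^+/\xi$ with the $p$-adic completion of $S_\infty=\bigcup S_n$. So this completion is perfectoid, and $\tA^+_\infty$ is its ring $\mathrm A_{\inf}$ \cite[Theorem~3.10]{BS}. Fontaine's element is $t=N\log(1+T)$.

The normalized trace $\bR_n:\tA_\infty^+\to\varphi^{-n}(\bA^+)$ is the continuous map equal to $\varphi^{-n}\psi^{l-n}\varphi^l$ on $\varphi^{-l}(\bA^+)$ for $l\geq n$. It is $\varphi^{-n}(\bA^+)$-linear and commutes with $P_0$.

Let $\overline S$ be the integral closure of $S_0$ in the universal cover of $S_0[\frac1{pq}]$. By Abhyankar's lemma, $\overline S[\frac1p]$ is the universal cover of $S'[\frac1p]$, where $S'=\bigcup_L\Z_p[\zeta_L][[q_L]]$. Finite \'etale covers of these rings do not change under $p$-adic completion \cite[5.4.54]{GR}. Almost purity \cite[Theorem~7.9]{Sch} therefore shows that the completion of $\overline S$ is perfectoid. Let $\tE^+$ be its tilt. Then $\tE=\tE^+[\frac1T]$ is connected and has no nontrivial finite \'etale cover. Moreover
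\begin{equation}\label{almost}
S_\infty/p\to\mathrm R\Gamma(\cH,\overline S/p)\quad\text{is an almost isomorphism.}
\end{equation}
Here we use that $S'/S_\infty$ is composed of an unramified extension and an extension of degree prime to $p$, neither of which contributes cohomology.

Write $\bW$ for Witt vectors and $\mathfrak m$ for the ideal $(T^{1/p^\infty})$ of $\tE^+$. Put
\[\tA^+=\bW(\tE^+),\qquad\tA=\bW(\tE),\qquad\bI=T_1^{-1}\bW(\mathfrak m)\supset\tA^+.\]
Define $\tA_\infty$ and $\bI_\infty$ in the same way from $\tA_\infty^+$. Tensoring with $\mathfrak m$ turns almost isomorphisms into isomorphisms. So for finite $W$, (\ref{almost}) and d\'evissage show that $(\bI/T^k)\otimes W$ is $\cH$-acyclic, with invariants $(\bI_\infty/T^k)\otimes W$. Passing to the limit, inflation is an isomorphism
\begin{equation}\label{inflation}
\rH^i(P_m,\bI_\infty\hot W)\xrightarrow{\sim}\rH^i(\cG_m,\bI\hot W)
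\end{equation}
for every compact $W$. The same holds for $T^{-k}\bI$, and hence for $\tA$ when $W$ is finite.

\subsection{The construction of $\Exp$}
Let $\bA$ be the $p$-adic completion of $\bA^+[\frac1T]$, and put $\bE^+=\bA^+/p$ and $\bE=\bA/p$. Then $\bE^{\psi=0}=\bE'\oplus\bE''$. Here $\bE'$ consists of the series whose exponents in $Q$ are prime to $p$, and $\bE''=\bigoplus_{0<k<p}(1+T)^k\varphi(\bE)$.

\begin{lemma}\label{psizero}
The operator $\tau-1$ is invertible on $\bE'$, and $\gamma-1$ and $\Xi\gamma-1$ are invertible on $\bE''$. For every $a\in\Z$, the inverses send elements of $T^{pa}\bE^+$ into $T^{pa-p^m}\bE^+$.
\end{lemma}
\begin{proof}
On the coefficient of $Q^i$, the operator $\tau-1$ is multiplication by $(1+T)^{ip^m}-1$. If $p\nmid i$, this is $T^{p^m}$ times a unit. Next,
\[(\gamma-1)\bigl((1+T)^k\varphi f\bigr)=(1+T)^k\Bigl(\bigl((1+T)^{kp^m}-1\bigr)\varphi f+(1+T)^{kp^m}\varphi\bigl((\gamma-1)f\bigr)\Bigr).\]
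The first term is a bijective operator raising the $T$-adic valuation by exactly $p^m$. The second raises it by at least $p(p^m-1)$, which exceeds $p^m$ because $m\geq v_p(2p)$. Finally, $\Xi-1$ is divisible by $\tau-1$ modulo $p$, so it raises the valuation by at least $p^{m+1}$ on $\bE''$. A geometric series gives the inverses.
\end{proof}

\begin{prop}\label{complex}
For finite $W$, there is a natural quasi-isomorphism
\[\mathrm R\Gamma(\cG_m,W)\simeq\mathrm R\Gamma\bigl(P_m,[\bN\otimes W\xrightarrow{1-\psi}\bN\otimes W]\bigr),\]
compatible with corestriction as $m$ varies.
\end{prop}
\begin{proof}
We use the maps of complexes
\[W\to[\tA\xrightarrow{1-\varphi^{-1}}\tA]\otimes W\leftarrow[\tA_\infty\xrightarrow{1-\varphi^{-1}}\tA_\infty]\otimes W\]
and
\[[\tA_\infty\xrightarrow{1-\varphi^{-1}}\tA_\infty]\otimes W\xrightarrow{\bR_0}[\bA\xrightarrow{1-\psi}\bA]\otimes W\leftarrow[\bN\xrightarrow{1-\psi}\bN]\otimes W.\]
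Since $P_m$ is a pro-$p$ group, we may check the four arrows for $W=\F_p$.

The first is the Artin--Schreier resolution. The map $1-\varphi^{-1}$ is a local homeomorphism, so it has a continuous section. The second arrow is dealt with by (\ref{inflation}).

The kernel of $\bR_0$ modulo $p$ is the completed direct sum of the $\varphi^{-n}(\bE'\oplus\bE'')$ for $n\geq1$. The inverses of Lemma~\ref{psizero} are uniformly bounded on these summands, so (\ref{koszul}) is exact for this kernel.

For the last arrow, $\psi(T^{-k}\bE^+)\subset T^{-\lceil k/p\rceil}\bE^+$. Hence $\psi$ is locally nilpotent on $\bE/T^{-1}\bE^+$, and $1-\psi$ is bijective there.

None of the maps depends on $m$, which gives the compatibility.
\end{proof}

By (\ref{koszul}), the right-hand side is computed by a complex of compact groups. We may therefore pass to inverse limits. For every compact $W$ we obtain the exact sequence
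\[0\to\rH^1(P_m,\bN\hot W(1))/(1-\psi)\to\rH^2(\cG_m,W(1))\xrightarrow{\Exp}\bigl((\bN\hot W)_{P_m}\bigr)^{\psi=1}\to0,\]
which defines $\Exp$. By \S\ref{cohP}, this map turns corestriction into projection, and Proposition~\ref{big}(1) holds.

\subsection{Comparison with the dual exponential}\label{comparison}
Let $z\in\rH^2(\cG_m,W(1))$. By (\ref{inflation}), its image in $\rH^2(\cG_m,\bI\hot W(1))$ descends uniquely to $P_m$. Applying $\tr_m$ gives an element
\[\Per(z)\in(T_1^{-1}\tA_\infty^+\hot W)_{P_m}.\]

\begin{prop}\label{period}
For $n\geq1$, we have $\bR_n\Per(z)=\varphi^{-n}\Exp(z)$ in $(T_1^{-1}\varphi^{-n}(\bA^+)\hot W)_{P_m}$.
\end{prop}
\begin{proof}
The target is profinite, so we may assume that $W$ is finite. Choose a cocycle $\dot z$ representing $z$, and a cocycle $y$ on $P_m$ with values in $\bN\otimes W(1)$ representing $\tr_m^{-1}\Exp(z)$. The map $\bR_0$ is a retraction and induces an isomorphism on cohomology. Hence $\dot z=y+\partial b$ for a continuous cochain $b$ with values in $\tA\otimes W(1)$. As $\varphi$ fixes $\dot z$,
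\[\dot z=\varphi^{-l}(y)+\partial\varphi^{-l}(b)\qquad\text{for every }l.\]
The cochains $y$ and $b$ have compact image, so their poles have bounded order. For large $l$, both $\varphi^{-l}(y)$ and $\varphi^{-l}(b)$ therefore take values in $\bI\otimes W(1)$, and $\varphi^{-l}(y)$ represents $\Per(z)$. Now $\bR_n\varphi^{-l}(y)=\varphi^{-n}\psi^{l-n}(y)$, and the class of $y$ is fixed by $\psi$.
\end{proof}

The map $\exp^*$ of \cite[\S5.1]{W0} and \cite[\S4.2]{W1} is defined as follows. One extends scalars to $\B_{\rm dR}^+$, descends the class to $P_m$, applies the normalized trace, and completes $\tilde q_M$-adically. One then identifies $\rH^2$ with the coinvariants so that $u\cup\log\chi$ corresponds to $1$. This last identification is $p^{-2m}\tr_m$.

Those papers work over the disc $v_p(q)\geq1$. Our rings $S_n$ embed in the rings used there, compatibly with the traces. Since $\theta(T_1)=\epsilon_1-1$, the module $T_1^{-1}\tA^+$ maps continuously to $\B_{\rm dR}^+$, and (\ref{inflation}) supplies the descent. Thus $\exp^*(z)$ is the image of $p^{-2m}\bR_m\Per(z)$. Proposition~\ref{big}(2) is now the case $n=m$ of Proposition~\ref{period}.

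\section{Application to Kato's Euler system}
\subsection{The measures $\mu_1$ and $\mu_2$}
\begin{lemma}\label{measure}
We have $E_c(q,qw)=E_c(q,w)$ and $\sum_{i=0}^{p-1}E_c(q^p,q^iw)=E_c(q,w)$. Each $\mu_i$ is a measure with values in $\bN$, and with values in $\bA^+$ unless $M\mid\alpha_i$ and $N\mid\beta_i$.
\end{lemma}
\begin{proof}
We have $E_c(q,w)=c^2E(q,w)-cE(q,w^c)$, where
\[E(q,w)=\frac12+\sum_{k\geq0}\frac{q^kw}{1-q^kw}-\sum_{k\geq1}\frac{q^kw^{-1}}{1-q^kw^{-1}}.\]
From this expression, $E(q,qw)=E(q,w)+1$ and $\sum_iE(q^p,q^iw)=E(q,w)+\frac{p-1}2$. Since $\sum_i\lfloor ci/p\rfloor=\frac{(c-1)(p-1)}2$, it follows that $\sum_iE(q^p,q^{ci}w^c)=E(q,w^c)+c\frac{p-1}2$. This proves both relations, and so the $\mu_i$ are well defined and additive.

Take $0\leq a<M_n$. If $a\neq0$, every term of $E_c(Q^{M_n},Q^aZ^\beta)$ lies in $\bA^+$. If $a=0$, there are denominators $1-Z^\beta$ and $1-Z^{c\beta}$. In that case $p\nmid\beta$, because $A$ is invertible modulo $p$. These denominators are then units if $N\nmid\beta$, and $T$ times units otherwise.
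\end{proof}

As $p$ cannot divide both $\alpha_1$ and $\alpha_2$, one of the two measures is $\bA^+$-valued.

\subsection{The image of a symbol}\label{symbols}
Put $\partial_Q=Q\frac\partial{\partial Q}$ and $\partial_Z=(1+T)\frac\partial{\partial T}$. For units $f,h$ of $\bA^+[\frac1{QT}]$, set
\[J(f,h)=\partial_Q\log f\cdot\partial_Z\log h-\partial_Z\log f\cdot\partial_Q\log h.\]
For $n\geq m$, let $\{f,h\}_n\in\rH^2(\cG_n,\Z/p^n(1))$ be the cup product of the Kummer classes of $\theta_n(f)$ and $\theta_n(h)$. Here one Tate twist has been removed using $\zeta_{p^n}$.

\begin{lemma}\label{symbol}
There is a constant $C$, depending only on $p$, such that
\[\theta_n\bigl(\Exp\{f,h\}_n\bigr)\equiv N^{-2}\,\theta_nJ(f,h)\pmod{p^{n-C}S_n}.\]
\end{lemma}
\begin{proof}
On $P_n$ put $x=p^{-n}u$ and $x'=p^{-n}(\chi-1)$. Let $k_f$ be a Kummer cocycle of $f_n=\theta_n(f)$. We claim that $Nk_f$ is cohomologous, with coefficients in $p^{-2}\widehat{\overline S}(1)$, to
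\[e_f=x\,\theta_n(\partial_Q\log f)+x'\,\theta_n(\partial_Z\log f).\]
The claim is additive in $f$, and it is immediate for $f=Q$. So assume that $f=T$ or $f\in(\bA^+)^*$; then $f_n$ divides $p$.

Choose a compatible system $f_n^\flat$ of $p$-power roots of $f_n$. We have $[f_n^\flat]\equiv\varphi^{-n}(f)$ modulo $\xi=T/T_1$. Hence, in $\tA^+[\frac1p]/\xi^2$,
\[[f_n^\flat]=\varphi^{-n}(f)(1+Tb)\qquad\text{with }b\in p^{-2}\widehat{\overline S}.\]
An element $g\in\cG_n$ multiplies $[f_n^\flat]$ by $1+Nk_f(g)T$. It multiplies $Q$ by $(1+\varphi^nT)^{x(g)}$ and $1+T$ by $(1+\varphi^nT)^{x'(g)}$. By Taylor's formula in $\bA^+$, it therefore multiplies $\varphi^{-n}(f)$ by $1+e_f(g)T$. Thus $Nk_f(g)-e_f(g)=\chi(g)g(b)-b$, as claimed.

Now take cup products modulo $p^n$. The classes $x\cup x$ and $x'\cup x'$ are killed by $2$, and $x'\equiv p^{-n}\log\chi$ modulo $p^{n-1}$. After multiplication by a fixed power of $p$, the classes $\{f,h\}_n$ and $N^{-2}\theta_nJ(f,h)\,\omega_n$ therefore have the same image in $\rH^2(\cG_n,\overline S/p^n)$. By (\ref{almost}), the kernel of inflation from $\rH^2(P_n,S_\infty/p^n)$ is killed by $p$. So $\theta\Per\{f,h\}_n$ and $N^{-2}\theta_nJ(f,h)$ agree in $(S_\infty/p^n)_{P_n}$ after multiplication by a fixed power of $p$. The trace $\bR_n$ passes to the quotient by $\xi$. Applying it and using Proposition~\ref{period} gives the lemma.
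\end{proof}

\subsection{Proof of Theorem \ref{law}}
By functoriality we may take $W=\Z_p[[X]]$ and $\phi(x)=[x]$. The element $\mat10u\chi$ fixes the first row of $x\in X$ and adds $(u,\chi-1)x$ to the second. Hence $X=P_m\times\Sigma$, where $\Sigma$ is the set of elements with second row $(\beta_1,\beta_2)$. Similarly $X_n=(P_m/P_n)\times\Sigma_n$. So $(\bN\hot W)_{P_m}$ is the module of $\bN$-valued measures on $\Sigma$. We must show that $\nu=N^2\Exp(\zK(\phi))$ equals $\mu_1\otimes\mu_2$.

Let $\Sigma'\subset\Sigma$ be the fibre over a point $x\in\Sigma_n$, with first row represented by integers $0\leq a_1,a_2<M_n$. Put
\[f=\vartheta_c(Q^{M_n},Q^{a_1}Z^{\beta_1}),\qquad h=\vartheta_d(Q^{M_n},Q^{a_2}Z^{\beta_2}).\]
Then $\theta_n(f)$ and $\theta_n(h)$ are the Siegel units attached to $x$. By compatibility with corestriction, the image of $\nu(\Sigma')$ in $(\bN/p^n)_{P_n}$ is $N^2(\det x)^{-1}\Exp\{f,h\}_n$.

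Differentiating the first argument of $\vartheta_c$ or $\vartheta_d$ produces a factor $M_n$. Therefore
\[J(f,h)\equiv(a_1\beta_2-a_2\beta_1)\,(\mu_1\otimes\mu_2)(\Sigma')\pmod{p^nT^{-2}\bA^+}.\]
After enlarging $C$, Lemma~\ref{symbol} gives
\[\theta_n\bigl((\nu-\mu_1\otimes\mu_2)(\Sigma')\bigr)\in p^{n-C}S_n.\]
By additivity, this holds for any fixed compact open $\Sigma'$ and all large $n$.

If $e\in T^{-1}\cO[[T]]$ is nonzero, then $v_p(\theta_ne)$ stays bounded as $n\to\infty$, by Weierstrass preparation. Applying this to each coefficient in $Q$ gives $\nu=\mu_1\otimes\mu_2$.\qed

\section{The two-variable family}
We use the notation of \S\ref{introfam}. The group $P_m$ acts trivially on the first copy of $\Lambda$, which is a product of copies of $\Z_p$. All maps are defined coordinate by coordinate, and we omit this copy in \S\ref{mapL} and \S\ref{negative}.

\subsection{The construction of $\cL$}\label{mapL}
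For $j\geq1$, define a $P_m$-invariant map on $F_m[[t,\tilde q_M]]\hot D(1-j)$ by
\[\lambda_j\bigl(\tilde q_M^n\,h(t)\otimes\delta_y\bigr)=q_M^n\cdot[t^{j-1}]\bigl(h(t)e^{-nyt/M}\bigr),\]
where $[t^{j-1}]$ denotes the coefficient of $t^{j-1}$. The formula makes sense for all $y\in\Z_p$ and sends $f(\tilde q_M)t^{j-1}\otimes\delta_0$ to $f(q_M)$. So $\lambda_j$ is the identification of the coinvariants used in \cite[\S4.2]{W1}.

It involves only the moments of degree less than $j$. In particular, for $k\geq j+1$ it factors through the map $\delta_y\mapsto(e_1+ye_2)^{k-2}$ to $\mathrm{Sym}^{k-2}$, which gives the compatibility with weight $k$ for every class. Proposition~\ref{big}(2) yields
\begin{equation}\label{expj}
\exp_j^*=p^{-2m}\lambda_j\circ\iota_m\circ\Exp.
\end{equation}

The module $D$ is free of rank one over $\Z_p[[\tau-1]]$. So $f\otimes\delta_y\mapsto f(T,Q(1+T)^{-y})$ identifies $(\bN\hot D)/(\tau-1)$ with $\bN$, compatibly with $\gamma$ and $\psi$. It follows that
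\begin{equation}\label{coinv}
(\bN\hot\bD)_{P_m}=\bigoplus_a\bN\otimes\eta(a),\qquad\gamma f\otimes1=f\otimes\eta(1+p^m),
\end{equation}
where $a$ runs through representatives of $\Z_p^*/(1+p^m\Z_p)$. Multiplication by $\ell$ acts as $\chi(\gamma)\gamma-1$, which maps $\bN$ into $\bA^+$. This shows that $\ell z$ is always regular.

For $f=\sum f_n(T)Q^n\in\bA^+$, let $\nu_n$ be the $\cO$-valued measure on $\Z_p$ with $f_n^{\sigma^{-m}}=\int(1+T)^y\nu_n$. Put
\[\cL(f\otimes1)=N^2\sum_{n\geq0}\mathbf q^n\int_{\Z_p}\epsilon_m^y\,\eta(y)\,\nu_n(y).\]
Then $\cL(\gamma f\otimes1)=\eta(1+p^m)\cL(f\otimes1)$, so $\cL$ extends $\Lambda$-linearly.

A measure on $\Z_p$ is determined by its moments, so the $\Ev_j$ with $j\geq1$ are jointly injective. Since $\Ev_j(\ell)=(1+p^m)^j-1\neq0$, the element $\ell$ is not a zero divisor in $\mathscr S$. We extend $\cL$ to all of (\ref{coinv}) by $\cL(v)=\ell^{-1}\cL(\ell v)$, and we write $\cL(z)$ for $\cL(\Exp z)$.

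In the coordinates (\ref{coinv}), the map $\lambda_j\iota_m$ sends $f\in\bA^+$ to
\[\sum_n\mathbf q^n\,[t^{j-1}]f_n^{\sigma^{-m}}(\epsilon_me^{t/M}-1)=\frac{M^{1-j}}{(j-1)!}\sum_n\mathbf q^n\int\epsilon_m^y\,y^{j-1}\nu_n.\]
With (\ref{expj}), this proves Theorem~\ref{family}(1) for regular classes. The general case follows by considering $\ell z$.

\subsection{The image of Kato's family}\label{katofam}
Put
\[\mathscr F_c=\int\kappa(a)\eta(a)^{-1}\,\theta_m\mu_1(a),\qquad E_d^{(j)}=\bigl((w\partial_w)^{j-1}E_d\bigr)(q,q_M^{\alpha_2}\zeta_M^{\beta_2}).\]
In the notation of \cite{W1}, $E_d^{(j)}$ is $E^{(j)}_{d,\alpha_2/M,\beta_2/M}$. The value of $\Ev_j\mathscr F_c$ at $\kappa(a)=a^{k-2}$ is $M^{k-j-1}F^{(k-j)}_{c,\alpha_1/M,\beta_1/M}$ \cite[\S4.3]{W1}.

There is a unique $\mathscr E_d\in\ell^{-1}\mathscr S$ with $\Ev_j\mathscr E_d=E_d^{(j)}$ for all $j\geq1$. To construct it, expand $E_d(q,q_M^{\alpha_2}w)$ in powers of $q_M$. The coefficients lie in $\Z[w^{\pm1}]$, except that the constant one is a rational function $h(w)$ when $M\mid\alpha_2$. Replace each $w^l$ by $\zeta_M^{\beta_2l}\eta(l)$. In the exceptional case $\beta_2$ is prime to $p$, and we replace $h(w)$ by $N^{-2}\cL(h(Z^{\beta_2})\otimes\eta(\beta_2)^{-1})$.

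\begin{proof}[Proof of Theorem \ref{family}(3)]
Apply (\ref{expj}) to the Riemann sums of level $n$ for the integral in Theorem~\ref{law}, with $0\leq a_1,a_2<M_n$. Put $y=\beta_1/a_1$ and $\Delta=a_1\beta_2-a_2\beta_1$. On the term indexed by $(a_1,a_2)$, the map $\lambda_j\iota_m$ substitutes $Q\mapsto q_Me^{-yt/M}$ and $Z\mapsto\zeta_Me^{t/M}$, and then extracts $[t^{j-1}]$. This substitution gives
\begin{gather*}
Q^{a_1}Z^{\beta_1}\mapsto q_M^{a_1}\zeta_M^{\beta_1},\qquad Q^{a_2}Z^{\beta_2}\mapsto q_M^{a_2}\zeta_M^{\beta_2}e^{\Delta t/(a_1M)},\\
Q^{M_n}\mapsto q^{p^{n-m}}e^{-yp^{n-m}t}.
\end{gather*}
Modulo $t^j$, all integer powers of the last exponential tend to $1$ uniformly as $n\to\infty$. The series have integer coefficients, so this exponential can be omitted. Thus $\exp_j^*(\Sp_j\zK(\phi^{\rm univ}))$ is the limit of
\[\frac1{M^2}\sum_{a_1,a_2}\frac{\kappa(a_1)\Delta^{1-j}}{(j-1)!}\Bigl(\frac\Delta{a_1M}\Bigr)^{j-1}E_c(q',q_M^{a_1}\zeta_M^{\beta_1})\,\bigl((w\partial_w)^{j-1}E_d\bigr)(q',q_M^{a_2}\zeta_M^{\beta_2}),\]
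where $q'=q^{p^{n-m}}$. The powers of $\Delta$ cancel. By Lemma~\ref{measure}, the sum over $a_2$ is $E_d^{(j)}$. The limit is therefore
\[\frac{M^{-1-j}}{(j-1)!}\,\Ev_j(\mathscr F_c\,\mathscr E_d).\]
We conclude by part (1) and the joint injectivity of the $\Ev_j$.
\end{proof}

\subsection{The twists $j\leq0$}\label{negative}
Put $r=1-j\geq1$ and $\tA_F^+=\bW(\cO_{\widehat F_\infty}^\flat)$. Let $\B=\widetilde{\mathbf B}^{\dagger,(p-1)/p}_{\mathrm{rig},F}$ be the extended Robba ring of \cite{Be1}. It contains $t$ and $T_1^{-1}\tA_F^+$, it is stable under $\varphi^{-1}$, and $\theta$ extends to it. The element $p/T_2$ is topologically nilpotent in $\B$, and $\B^{\Gamma_m}=F$ \cite[\S3]{Be1}.

Define $\rho_n:(T_1^{-1}\tA_\infty^+\hot D(r))_{P_m}\to\B(r)/(\gamma-1)$ by sending $f\otimes\delta_y$ to $(1+T_m)^{-ny}$ times the coefficient of $Q^{n/p^m}$ in $f$. The \emph{$n$-th Fourier coefficient} of $z\in\rH^2(\cG_m,\bD_j(1))$ is the class $z_n\in\rH^1(\Gamma_m,\B(r))$ of the cocycle
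\[\gamma\mapsto p^{-2m}\log\chi(\gamma)\,\rho_n\Per(z).\]

For a Galois representation $V$, the fundamental exact sequence shows that the image of a class $\exp(x)$ in the cohomology of the extended Robba ring is the boundary of a $\varphi^{-1}$-invariant polar part, whose component at $\theta$ is $x$. In our situation Frobenius also multiplies the exponents of $q$ by $p$. This leads to the following definition.

\begin{defn}\label{deflog}
A series $\sum a_n\mathbf q^n$ with bounded coefficients in $F_m$ is the \emph{logarithm} $\log_j(z)$ if there are elements $b_n\in\rH^0(\Gamma_m,(t^{-r}\B/\B)(r))$ such that
\[\partial b_n=z_n,\qquad\varphi^{-1}(b_{pn})=b_n,\qquad\theta(t^rb_n)=a_n.\]
\end{defn}
There is at most one such series. Indeed, two choices of $b_n$ differ by $e_nt^{-r}$, where the $e_n\in F$ are bounded and satisfy $e_n=p^r\sigma^{-1}(e_{pn})$. Hence $e_n=0$.

\begin{proof}[Proof of Theorem \ref{family}(2)]
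By (\ref{coinv}) and Proposition~\ref{big}(1), we may assume that $\Exp(z)=f\otimes1$ with $f\in(\bA^+)^{\psi=1}$. The relation $\psi f=f$ reads
\begin{equation}\label{psi}
\nu_n(I)=\sigma^{-1}\nu_{pn}(pI)
\end{equation}
for compact open $I\subset\Z_p$. We use it to extend each $\nu_n$ to an $\cO$-valued measure on $\Q_p$. The coefficient of $\mathbf q^n$ in $(U-\eta(p))\cL(z)$ is then
\begin{equation}\label{euler}
N^2\int\bigl(1_{\Z_p}(y)\epsilon_m^y-1_{p\Z_p}(y)\epsilon_m^{y/p}\bigr)\eta(y)\,\sigma^{-1}\nu_{pn}(y).
\end{equation}
The integrand vanishes on $p^{m+1}\Z_p$, which proves the assertion on the support. We shall show that $\log_j(\Sp_jz)$ has the coefficients
\begin{equation}\label{logformula}
a_n=p^{-2m}M^r(-1)^{r-1}(r-1)!\int_{\Q_p}y^{-r}\bigl(1_{\Z_p}(y)\epsilon_m^y-1\bigr)\nu_n(y).
\end{equation}
This integrand vanishes near $0$ and tends to $0$ at infinity, so the $a_n$ are bounded. Granting (\ref{logformula}), one computes $\sigma^{-1}(a_{pn})-p^{-r}a_n$ using (\ref{psi}), and comparison with (\ref{euler}) gives the theorem.

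\emph{The Fourier coefficients.} Fix $l>m$. On the kernel of $\bR_l$ in $\widehat F_\infty^\flat$, Lemma~\ref{psizero} shows that $\gamma-1$ has an inverse which introduces at most a factor $T_2^{-1}$. Let $v\in T_1^{-1}\tA_F^+$ satisfy $\bR_lv=0$. Successive approximation then solves $(\chi(\gamma)^r\gamma-1)x=v$ with $x=\sum p^kx_k$ and $x_k\in T_1^{-1}T_2^{-k-1}\tA_F^+$. This series converges in $\B$. So we may replace $\rho_n\Per(\Sp_jz)$ by its image under $\bR_l$. By Proposition~\ref{period} and (\ref{psi}), this image is represented by
\[v_n=\int_{p^{m-l}\Z_p}(1+T_m)^y\,\nu_n(y).\]

\emph{A primitive.} Put $s=t/M=\log(1+T_m)$ and $\nabla=s\frac d{ds}$. Define
\[g_n^{(l)}=\int_{\Q_p}y^{-r}\Bigl(1_{p^{m-l}\Z_p}(y)(1+T_m)^y-\sum_{i<r}\frac{(ys)^i}{i!}\Bigr)\nu_n(y).\]
The integrand takes values in the subring of $\B$ formed by the analytic functions on the open unit disc in the variable $T_l$. It is continuous in $y$ and tends to $0$ at infinity, so the integral converges. The operator
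\[\Pi=\frac{\log\gamma}{\gamma-1}(\nabla-1)\cdots(\nabla-r+1)\]
acts on this subring. Since $\log\gamma=\log\chi(\gamma)\nabla$ and $\nabla(\nabla-1)\cdots(\nabla-r+1)=s^r(d/ds)^r$, we have
\[(\gamma-1)\Pi g_n^{(l)}=\log\chi(\gamma)\,s^rv_n.\]
Hence $b_n^{(l)}=p^{-2m}s^{-r}\Pi g_n^{(l)}$ is invariant in $(t^{-r}\B/\B)(r)$, and its boundary is the $n$-th Fourier coefficient of $\Sp_jz$.

On $F_\infty$, the operator $\frac{\log\gamma}{\gamma-1}$ is the normalized trace to $F_m$. It kills the $p$-power roots of unity of order greater than $p^m$. Therefore $\theta(t^rb_n^{(l)})$ is the number (\ref{logformula}).

\emph{Frobenius.} By (\ref{psi}), $\varphi^{-1}b_{pn}^{(l)}=b_n^{(l+1)}$. It remains to see that $b_n^{(l+1)}-b_n^{(l)}\in\B$. Put
\[h=g_n^{(l+1)}-g_n^{(l)}=\int_{p^{m-l-1}\Z_p^*}y^{-r}(1+T_m)^y\nu_n(y).\]
Expand $h$ in powers of $t$ at a point where $1+T_{l+1}$ is a root of unity of order $p^k>p^l$. The constant term is an $F$-linear combination of primitive $p^k$-th roots of unity, so it is killed by $\frac{\log\gamma}{\gamma-1}$. The term in $t^i$, for $0<i<r$, is killed by $\nabla-i$. Thus $\Pi h$ vanishes to order $r$ at all these points, and so it is divisible by $(t/T_1)^r$. As $T_1$ is a unit of $\B$, this completes the proof.
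\end{proof}

\section{The $q$-expansion principle}
From now on $N\geq3$. Put $K=\SL_2(\Z_p)$, with principal congruence subgroups $K_n$. Analytic spaces are taken over $\C_p$, and their \'etale cohomology is that of \cite{Ber}.

\subsection{The Lubin--Tate tower}
Let $\cM_0$ be the open disc of deformations of a formal group of height $2$. Let $\cM_n$ be its cover classifying bases of the $p^n$-torsion with prescribed Weil pairing, and let $B^1$ be the group of elements of norm one in the quaternion division algebra over $\Q_p$.

We use the isomorphism between the Lubin--Tate and Drinfeld towers, due to Faltings \cite{Fa,SW}, in the following form. The limit $\cM_\infty$ carries commuting actions of $K$ and $B^1$. It is a $K$-torsor over $\cM_0$ and, $K$-equivariantly, a $B^1$-torsor over $\Omega=\mathbb P^1\setminus\mathbb P^1(\Q_p)$. Its compactly supported cohomology is the direct limit of that of the finite levels of either tower.

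\begin{lemma}\label{LT}
The groups $\rH^1_c(\cM_n,\F_p)$ are finite, and their inverse limit under the trace maps is zero.
\end{lemma}
The cohomology modulo $p$ of the two towers is studied through the same isomorphism in \cite{CDN}. We give a direct proof of what we need.

\begin{proof}
Put $\cV=\rH_c^1(\cM_\infty,\F_p)$, a smooth representation of $K\times B^1$. All the spaces involved have $\rH_c^0=0$. By Hochschild--Serre, the invariants of $\cV$ under an open subgroup of $K$ or of $B^1$ are therefore the $\rH_c^1$ of the corresponding quotient.

If $\Omega'$ is an open subset of $\mathbb P^1$ with nonempty complement, excision and the vanishing of $\rH^1(\mathbb P^1,\F_p)$ give
\[\rH_c^1(\Omega',\F_p)=\rH^0(\mathbb P^1\setminus\Omega',\F_p)/\F_p.\]
In particular $\cV^{B^1}$ is the Steinberg representation $\mathrm{St}$, the space of locally constant functions on $\mathbb P^1(\Q_p)$ modulo constants.

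Let $I_1\subset K$ be the pro-$p$ Iwahori subgroup. The quotient $\cM_\infty/I_1$ classifies nonzero $p$-torsion points $x$. With a suitable second coordinate $v$, its equation is $p+x^{p-1}v=0$. So it is the annulus $|p|<|x|^{p-1}<1$. The group $B^1$ preserves $|x|$ and hence each end of the annulus. It therefore acts trivially on $\cV^{I_1}\cong\F_p$.

Now $B^1$ is the semidirect product of a cyclic group $\mu$ of order $p+1$ with a normal pro-$p$ subgroup. The canonical complement of $\cV^\mu$ in $\cV$ is a smooth representation of $I_1$ without invariants, so it is zero. Thus the kernel of the action of $B^1$ on $\cV$ is a closed normal subgroup containing the noncentral subgroup $\mu$. It is open, because the Lie algebra of $B^1$ is simple and finite normal subgroups are central. Hence $B^1$ acts through a finite $p$-group.

Filter $\cV$ by the annihilators of the powers of the augmentation ideal of this group. We obtain a finite $K$-stable filtration whose graded pieces embed in finite sums of copies of $\mathrm{St}$. The functor $\cV\mapsto\varprojlim\cV^{K_n}$ is left exact, so it suffices to treat $\mathrm{St}$.

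The group $K_n$ is generated by elements having a fixed point on $\mathbb P^1(\Q_p)$. So $\mathrm{St}^{K_n}$ is the space of functions on $\mathbb P^1(\Z/p^n)$ modulo constants. For $n\geq1$, every point of $\mathbb P^1(\Z/p^{n+1})$ has a nontrivial stabilizer in the $p$-group $K_n/K_{n+1}$. The trace maps therefore vanish.
\end{proof}

\subsection{Covers which split near the cusps}
Let $Y_n$ be the cover of $Y$ of full level $M_n$. It is geometrically connected over $F_n$. For $n\geq m$ put
\[H_n=\rH^1(Y_n\otimes_{F_n}\overline\Q_p,\mu_p),\qquad H_n^{\rm cusp}=\varinjlim_L\ \cO_L[[q_{M_n}]][\tfrac1{pq}]^*\otimes\F_p,\]
where $L$ runs through the finite extensions of $F_n$. We identify $\mu_p$ with $\F_p$. By Kummer theory, each cusp of $Y_n$ above the cusp $\infty$ of $Y$ gives a Galois-equivariant restriction map $H_n\to H_n^{\rm cusp}$. Let $\cK_n$ be the intersection of the kernels of these maps. The trace sends $\cK_{n+1}$ into $\cK_n$.

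\begin{prop}\label{geometric}
We have $\varprojlim\cK_n=0$.
\end{prop}
\begin{proof}
Let $\mathfrak X_n$ be the compactified Katz--Mazur model of $Y_n$ over $\cO_{F_n}$, with the supersingular points of the special fibre removed. It is smooth, and its cusps are disjoint sections with completed local rings $S_n$ \cite[10.9.1, 13.7.6]{KM}. Every component of its geometric special fibre contains a cusp above $\infty$.

Represent a class in $\cK_n$ by a torsor over $Y_{n,L}$. Take $L$ so large that the torsor splits over $\cO_L[[q_{M_n}]][\frac1{pq}]$ at every cusp above $\infty$. Normalization commutes with completion. So the normalization of $\mathfrak X_{n,\cO_L}$ in the torsor is \'etale over the closed points of these cusps, and hence over every generic point of the special fibre. By purity of the branch locus it is \'etale away from the cusps.

Along the remaining cusps the ramification is tame, since their generic points have characteristic $0$. By Abhyankar's lemma \cite[XIII, 5.2]{SGA}, the ramification indices are prime to $p$, and so they equal $1$. The torsor therefore extends to an \'etale $\F_p$-torsor on $\mathfrak X_{n,\cO_L}$.

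The map $\mathfrak X_{n+1,\cO_L}\to\mathfrak X_{n,\cO_L}$ is finite and flat. At the cusps it is given by $q_{M_n}=q_{M_{n+1}}^p$, so it is inseparable on every component of the special fibre. Every point of a geometric fibre in characteristic $p$ thus has multiplicity divisible by $p$. The trace map on the constant sheaf $\F_p$ commutes with base change, and it follows that it vanishes along the special fibre.

Now let $(h_n)\in\varprojlim\cK_n$. As $h_n$ is the trace of $h_{n+1}$, it is an \'etale torsor which is trivial on the special fibre. It is then trivial on the formal completion, and hence on the ordinary locus of the compactified analytic curve. By the Serre--Tate theorem, the complement of this locus is a finite disjoint union of copies of $\cM_n$, compatibly with $n$. By excision, $h_n$ comes from a sum of copies of $\rH_c^1(\cM_n,\F_p)$. These groups are finite, so the preimages can be chosen compatibly. Lemma~\ref{LT} gives $(h_n)=0$.
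\end{proof}

\subsection{Iwasawa cohomology modulo $p$}
Put $\cO^\flat=\cO_{\C_p}^\flat$, with the valuation normalized by $v(T)=1$.

\begin{lemma}\label{witt}
The Galois module $H_n^{\rm cusp}$ embeds in a product of modules $\cO^\flat/T^e$ with $0<e<1$.
\end{lemma}
\begin{proof}
Write $q'=q_{M_n}$. Constants become $p$-th powers in the limit, and the exponent of $q'$ contributes $\F_p\subset\cO^\flat/T^e$. It remains to treat series in $1+q'\cO_L[[q']]$.

The Artin--Hasse decomposition gives
\[1+q'\cO_{\C_p}[[q']]\cong\prod_{p\nmid a}\bW(\cO_{\C_p}).\]
By \cite[Lemma~3.12]{BMS} we have $\bW_r(\cO_{\C_p})\cong\bW(\cO^\flat)/(T/T_r)$. Hence $\bW_r(\cO_{\C_p})/p\cong\cO^\flat/T^{1-p^{-r}}$. All these maps are equivariant.

The rings $\bW_r(\cO_{\C_p})$ have no $p$-torsion. So a series killed by all the resulting maps is a $p$-th power in $1+q'\cO_{\C_p}[[q']]$. Its root has coefficients in $L$, and hence in $\cO_L$.
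\end{proof}

For a finite $\F_p$-representation $V$ of $\mathrm{Gal}(\overline\Q_p/F_n)$, put $\rH^1_\Iw(V)=\varprojlim_k\rH^1(F_k,V)$. Let $\mathrm D(V)\subset\C_p^\flat\otimes V$ be its $(\varphi,\Gamma)$-module. We use Fontaine's isomorphism $\rH^1_\Iw(V)\cong\mathrm D(V)^{\psi=1}$ \cite[I.4.1, II.1.3]{CC}. If $(h_k)$ corresponds to $y$, then $h_k$ is represented, up to a factor in $\F_p^*$, by a cocycle
\begin{equation}\label{cocycle}
g\mapsto\frac{g-1}{\gamma_k-1}\,y-(g-1)b,\qquad b\in\C_p^\flat\otimes V,
\end{equation}
where $\gamma_k$ generates $\mathrm{Gal}(F_\infty/F_k)$.

\begin{lemma}\label{norms}
Let $\lambda:V\to\cO^\flat/T^e$ be an equivariant linear map, with $0<e<1$. If $\lambda(h_k)=0$ in $\rH^1(F_k,\cO^\flat/T^e)$ for all $k$, then $y\in\mathrm D(\ker\lambda)$.
\end{lemma}
As in Berger's work on universal norms \cite{Be3}, the idea is that a condition imposed at all levels defines a $\varphi$-stable subspace.

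\begin{proof}
Lift $\lambda$ to $\lambda_0\in\cO^\flat\otimes V^*$, and fix $0<\delta<e/3$ in $\Z[\frac1p]$. The groups $\rH^1(F_\infty,\cO^\flat\otimes V^*)$ and $\rH^1(F_\infty,\cO^\flat)$ are almost zero. So $\lambda_0$ is congruent modulo $T^{e-\delta}$ to an element $\lambda_1$ fixed by $\mathrm{Gal}(\overline\Q_p/F_\infty)$. By density we may take $\lambda_1\in\varphi^{-k_0}\mathrm D(V^*)$ for some $k_0\geq n$.

Let $k\geq k_0$. The cocycle (\ref{cocycle}) is fixed by $\varphi$. Apply $\varphi^{-l}$ to it, with $l\geq k$ so large that $\varphi^{-l}y$ and $\varphi^{-l}b$ have valuation at least $-\delta$. Then pair with $\lambda_1$, and put $f=\langle\lambda_1,\varphi^{-l}y\rangle\in\widehat F_\infty^\flat$. The hypothesis provides $b'\in T^{-\delta}\cO^\flat$ such that
\[\frac{g-1}{\gamma_k-1}f\equiv(g-1)b'\pmod{T^{e-2\delta}}\qquad\text{for all }g\in\mathrm{Gal}(\overline\Q_p/F_k).\]
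If $g$ fixes $F_\infty$, the left side is zero. So $b'$ is congruent modulo $T^{e-3\delta}$ to some $b''\in\widehat F_\infty^\flat$. Taking for $g$ a lift of $\gamma_k$ gives
\[f\equiv(\gamma_k-1)b''\pmod{T^{e-3\delta}}.\]

Now apply $\bR_k$. It lowers valuations by at most $p^{-k}$, and on its image $\gamma_k-1$ raises valuations by at least $1-p^{-k}$. Since $\psi y=y$ and $k\geq k_0$, we have $\bR_kf=\langle\lambda_1,\varphi^{-k}y\rangle$. Hence
\[v\langle\lambda_1,\varphi^{-k}y\rangle\geq e-3\delta-2p^{-k}.\]
Letting $k\to\infty$ and then $\delta\to0$, we find
\[\liminf_{k\to\infty}\ v\langle\lambda_0,\varphi^{-k}y\rangle\geq e.\]
The elements of $\C_p^\flat\otimes V$ satisfying this inequality form a $\C_p^\flat$-subspace, because $v(\varphi^{-k}a)\to0$ for every nonzero scalar $a$. This subspace is stable under $\varphi^{\pm1}$, so it is spanned by its intersection with $V$. That intersection is $\ker\lambda$.
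\end{proof}

\subsection{Proof of Theorem \ref{qexp}}
For $k\geq n\geq m$, put $Y_{n,k}=Y_n\otimes_{F_n}F_k$. This is the cover of $Y$ defined by the normal subgroup
\[\{g\in G:\ g\equiv1\bmod p^n,\ \det g\equiv1\bmod p^k\}.\]
So a class $z\in\rH^2(Y,\F_p[[G]](1))$ is a trace-compatible system of classes $z_{n,k}\in\rH^2(Y_{n,k},\mu_p)$.

Suppose that $\Exp(\mathrm{loc}\,z)=0$. By Proposition~\ref{big}(1), $\mathrm{loc}\,z=0$. Hence $z_{n,k}$ vanishes on $\cO_{F_k}[[q_{M_n}]][\frac1{pq}]$ at every cusp above $\infty$.

As $Y_n$ is affine, the Hochschild--Serre spectral sequence gives an exact sequence
\[\rH^2(F_k,\mu_p)\to\rH^2(Y_{n,k},\mu_p)\to\rH^1(F_k,H_n).\]
Let $\bar z_n\in\rH^1_\Iw(H_n)$ be the image of $(z_{n,k})_k$. By functoriality of the spectral sequence, its components die in $\rH^1(F_k,H_n^{\rm cusp})$ at every cusp above $\infty$. Lemmas~\ref{witt} and~\ref{norms} show that $\bar z_n$ comes from $\rH^1_\Iw(\cK_n)$.

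The groups $\cK_n$ are finite. So by Proposition~\ref{geometric}, the map $\cK_{n'}\to\cK_n$ is zero for large $n'$. Since $\bar z_n$ is the trace of $\bar z_{n'}$, we get $\bar z_n=0$ for all $n$.

Every $z_{n,k}$ therefore comes from $\rH^2(F_k,\mu_p)$. On such classes the trace from $Y_{n+1,k}$ to $Y_{n,k}$ is multiplication by the degree $p^3$. Hence $z=0$, which proves the injectivity.

Finally, let $z\in\rH^2(Y,\Z_p[[G]](1))$, and suppose that $\Exp(\mathrm{loc}\,z)$ is divisible by $p^s$ with $s\geq1$. By what we have just proved, the reduction of $z$ modulo $p$ vanishes, so $z=pz'$. The module $(\bN\hot\Z_p[[G]])_{P_m}$ is a module of $\bN$-valued measures, so it has no $p$-torsion. By induction, $p^s$ divides $z$. The converse is clear. As $\rH^2(Y,\Z_p[[G]](1))$ is a pro-$p$ group, a class divisible by every $p^s$ is zero.\qed

\begin{thebibliography}{99}
\bibitem{AI}\textsc{F. Andreatta, A. Iovita}: Overconvergent de Rham Eichler--Shimura morphisms, arXiv:2006.02185.
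\bibitem{BB}\textsc{D. Benois, K. B\"uy\"ukboduk}: Interpolation of Beilinson--Kato elements and $p$-adic $L$-functions, arXiv:2008.12536.
\bibitem{Be1}\textsc{L. Berger}: Repr\'esentations $p$-adiques et \'equations diff\'erentielles, Invent. Math. \textbf{148} (2002).
\bibitem{Be2}\textsc{L. Berger}: Bloch and Kato's exponential map: three explicit formulas, Doc. Math., Extra Vol. Kato (2003).
\bibitem{Be3}\textsc{L. Berger}: Repr\'esentations de de Rham et normes universelles, Bull. Soc. Math. France \textbf{133} (2005).
\bibitem{Ber}\textsc{V. Berkovich}: \'Etale cohomology for non-Archimedean analytic spaces, Publ. Math. IH\'ES \textbf{78} (1993).
\bibitem{BMS}\textsc{B. Bhatt, M. Morrow, P. Scholze}: Integral $p$-adic Hodge theory, Publ. Math. IH\'ES \textbf{128} (2018).
\bibitem{BS}\textsc{B. Bhatt, P. Scholze}: Prisms and prismatic cohomology, Ann. of Math. \textbf{196} (2022).
\bibitem{BSV}\textsc{A. Burungale, M. Sangiovanni Vincentelli}: Theta classes on modular curves and Euler systems II, arXiv:2612.04472.
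\bibitem{CC}\textsc{F. Cherbonnier, P. Colmez}: Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local, J. Amer. Math. Soc. \textbf{12} (1999).
\bibitem{Co}\textsc{P. Colmez}: La conjecture de Birch et Swinnerton-Dyer $p$-adique, Ast\'erisque \textbf{294} (2004).
\bibitem{CDN}\textsc{P. Colmez, G. Dospinescu, W. Nizio\l}: Factorisation de la cohomologie \'etale $p$-adique de la tour de Drinfeld, Forum Math. Pi \textbf{11} (2023).
\bibitem{CW}\textsc{P. Colmez, S. Wang}: Une factorisation de la cohomologie compl\'et\'ee et du syst\`eme de Beilinson--Kato, arXiv:2104.09200.
\bibitem{Fa}\textsc{L. Fargues}: L'isomorphisme entre les tours de Lubin--Tate et de Drinfeld et applications cohomologiques, in Progr. Math. \textbf{262}, Birkh\"auser (2008).
\bibitem{Fu1}\textsc{T. Fukaya}: The theory of Coleman power series for $K_2$, J. Algebraic Geom. \textbf{12} (2003).
\bibitem{Fu2}\textsc{T. Fukaya}: Coleman power series for $K_2$ and $p$-adic zeta functions of modular forms, Doc. Math., Extra Vol. Kato (2003), 387--442.
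\bibitem{GR}\textsc{O. Gabber, L. Ramero}: Almost ring theory, Lecture Notes in Math. \textbf{1800} (2003).
\bibitem{SGA}\textsc{A. Grothendieck}: Rev\^etements \'etales et groupe fondamental (SGA 1), Lecture Notes in Math. \textbf{224} (1971).
\bibitem{Ka}\textsc{K. Kato}: $p$-adic Hodge theory and values of zeta functions of modular forms, Ast\'erisque \textbf{295} (2004).
\bibitem{KM}\textsc{N. Katz, B. Mazur}: Arithmetic moduli of elliptic curves, Ann. of Math. Studies \textbf{108} (1985).
\bibitem{PR}\textsc{B. Perrin-Riou}: Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques sur un corps local, Invent. Math. \textbf{115} (1994).
\bibitem{Sc}\textsc{A. J. Scholl}: An introduction to Kato's Euler systems, in London Math. Soc. Lecture Note Ser. \textbf{254} (1998).
\bibitem{Sch}\textsc{P. Scholze}: Perfectoid spaces, Publ. Math. IH\'ES \textbf{116} (2012).
\bibitem{SW}\textsc{P. Scholze, J. Weinstein}: Moduli of $p$-divisible groups, Camb. J. Math. \textbf{1} (2013).
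\bibitem{TR}\textsc{F. Tavares Ribeiro}: An explicit formula for the Hilbert symbol of a formal group, Ann. Inst. Fourier \textbf{61} (2011).
\bibitem{W0}\textsc{S. Wang}: Le syst\`eme d'Euler de Kato, arXiv:1211.3767.
\bibitem{W1}\textsc{S. Wang}: Le syst\`eme d'Euler de Kato en famille (I), arXiv:1211.4256.
\bibitem{W2}\textsc{S. Wang}: Le syst\`eme d'Euler de Kato en famille (II), arXiv:1312.6428.
\bibitem{Ze}\textsc{S. L. Zerbes}: Bloch--Kato exponential maps for local fields with imperfect residue fields, arXiv:0806.2122.
\end{thebibliography}
\end{document}
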